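\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\Real}{\mathbb R}
\newcommand{\Cx}{\mathbb C}
\newcommand{\dist}{\mathrm{dist}}
\DeclareMathOperator{\re}{Re}

\title{An Explicit Construction of Two Singular Limit Laminations of Minimal Planar Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of two theorems of J. Bernstein on singular limits of embedded minimal planar domains in $\Real^3$. In the first the limit is a foliation by planes and catenoidal necks concentrate along two lines. In the second it is a plane of multiplicity three with two singular points. Both sequences come from one explicit formula, and their properties, including embeddedness, follow from one estimate for its derivative.
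\end{abstract}

\maketitle

\section{Introduction}

The theory of T. H. Colding and W. P. Minicozzi describes how embedded minimal surfaces $\Sigma_n$ with $\partial\Sigma_n\subset\partial B_{R_n}$ and $R_n\to\infty$ can degenerate. For disks \cite{CM4}, if the curvature blows up at some point, then a subsequence converges to a foliation by parallel planes, smoothly away from a single curve. For planar domains \cite{CM5}, the leaves of such a limit are again parallel planes, but small catenoidal necks may form, and the singular set is harder to describe.

J. Bernstein \cite{B} showed that these necks can be arranged in ways that are not seen in limits of catenoids or of Riemann's examples. Our purpose is to give an elementary proof of his two theorems. In the first, the necks alternate between two vertical lines.

\begin{thm}[Bernstein]\label{ZigZagThm}
Let $\mathcal S$ be the union of the vertical lines through $(1,0,0)$ and $(-1,0,0)$. There are radii $R_n\to\infty$ and embedded minimal planar domains $\Sigma_n\subset B_{R_n}$, with $\partial\Sigma_n\subset\partial B_{R_n}$, that have the following properties.
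\begin{enumerate}
\item\label{ZZ1} The $\Sigma_n$ converge in $C^\infty_{loc}(\Real^3\setminus\mathcal S)$ to the foliation of $\Real^3$ by horizontal planes.
\item\label{ZZ2} Given $\epsilon>0$, for all large $n$ the set $\Sigma_n\setminus T_\epsilon(\mathcal S)$ is a union of single-valued graphs over $\set{x_3=0}$.
\item\label{ZZ3} Let $R>1$ and $\delta>0$, and let $p_n^\pm\in\Sigma_n\cap B_R$ have heights differing by more than $\delta$. Then one component of $\Sigma_n\cap B_{2R}$ contains both points, and $\dist^{\Sigma_n}(p_n^-,p_n^+)\to\infty$.
\end{enumerate}
\end{thm}

The statement in \cite{B} calls the leaves parallel to the $x_3$-axis. This is a misprint, as Item \eqref{ZZ2} and the proof there show. Bernstein observes that Item \eqref{ZZ3} prevents the chord arc bounds for disks \cite{CMCY} from extending to planar domains. His second example has only two necks.

\begin{thm}[Bernstein]\label{ThreeThm}
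Let $\mathcal S=\set{(1,0,0),(-1,0,0)}$. There are radii $R_n\to\infty$ and embedded minimal planar domains $\Sigma_n\subset B_{R_n}$, with $\partial\Sigma_n\subset\partial B_{R_n}$, that have the following properties.
\begin{enumerate}
\item The $\Sigma_n$ converge in $C^\infty_{loc}(\Real^3\setminus\mathcal S)$ to the plane $\set{x_3=0}$.
\item Given $\epsilon>0$, for all large $n$ the set $\Sigma_n\setminus T_\epsilon(\mathcal S)$ is a union of three single-valued graphs over $\set{x_3=0}$.
\end{enumerate}
\end{thm}

The proof in \cite{B} is variational. It starts from the unstable annuli of W. H. Meeks and B. White \cite{MW} and locates their necks by curvature estimates, a classification of blow-up limits, and a force computation with Green's functions adapted from M. Traizet \cite{T2}. The resulting theorem on annuli with general convex boundary curves \cite[Theorem 3.2]{B} is neither used nor reproved here.

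We follow instead a route that Bernstein suggests but does not carry out. He expects that the sequences can be cut out of the complete immersed surfaces of F. J. L\'opez, M. Ritor\'e and F. Wei \cite{LRW} and of D. Hoffman and H. Karcher \cite[Section 5]{HK}, and he points to embeddedness as the difficulty. The immersions below should be members of these families, and we do not claim that they are new. We construct them from scratch, closing the period by a complex rotation. Such rotations go back to \'E. Goursat \cite{G}, and those about the vertical axis give the deformation of L\'opez and A. Ros \cite{LR}. The idea of understanding degenerating Weierstrass data through their planar and catenoidal limits is familiar from Traizet's work \cite{T1}.

What we add is a short argument for embeddedness in large cylinders. The height is nearly a multiple of $\log|w|$, where $w$ is the conformal parameter. So two points with the same image have comparable moduli. On an annulus of comparable moduli, the rescaled immersion is $C^1$ close to a plane or a catenoid, and is therefore injective. Apart from calculus, we need only the Weierstrass representation and interior estimates for harmonic functions.

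\section{Preliminaries}

We identify $\Real^3$ with $\Cx\times\Real$ and write a map into it as $X=(Z,x_3)$, where $Z=x_1+ix_2$. The open ball of radius $R$ about the origin is $B_R$, the open $\epsilon$-neighborhood of a set $A$ is $T_\epsilon(A)$, and $\dist^\Sigma$ is the intrinsic distance of $\Sigma$. A planar domain is a surface diffeomorphic to a connected open subset of $\Cx$.

We use the Weierstrass representation in the following form \cite{O}. Let $\Phi=(\phi_1,\phi_2,\phi_3)$ be holomorphic one-forms on a domain $D\subset\Cx$, without a common zero, such that $\sum\phi_j^2=0$ and $\re\Phi$ has no periods. Then $\re\int\Phi$ is a conformal harmonic immersion of $D$, and hence is minimal.

Throughout, $t>0$ is a small parameter and $q=t^2$. Constants in $O(\cdot)$ are absolute unless a subscript indicates otherwise, and $t$ is taken small in terms of any such subscript. Set
\begin{equation*}
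m(w)=\frac{1+w}{1-w},\qquad \lambda(w)=\frac1{|1-w|^2}+\frac{q}{|w|^2}.
\end{equation*}
Then $m(1/w)=-m(w)$ and $dm=2(1-w)^{-2}dw$.

\begin{lem}\label{PathLem}
For $0<|w|\le1$, $w\ne1$, let $\Gamma_w$ be the path that runs along the real axis from $-1$ to $-|w|$ and then along a shortest arc of the circle of radius $|w|$ to $w$. Then
\begin{equation*}
\int_{\Gamma_w}\lambda\,|dw|=O\left(1+|m(w)|+q/|w|\right).
\end{equation*}
\end{lem}
\begin{proof}
The second term of $\lambda$ contributes at most $(1+\pi)q/|w|$. The first contributes half the length of $m(\Gamma_w)$. Now $m$ maps the segment monotonically into $[0,1]$. It maps the arc into a semicircle with endpoints on the real axis, or into a ray if $|w|=1$. So the image of the arc has length at most $\pi/2$ times its chord, and the chord is at most $1+|m(w)|$.
\end{proof}

\section{Minimal immersions with tilted ends}

Let
\begin{equation*}
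g_0(w)=\frac{w}{t(1-w)^2},\qquad P(w)=\prod_{\nu\ge1}(1-q^\nu w)^{2(-1)^{\nu+1}}.
\end{equation*}
We treat two cases together. The \emph{periodic case} will give Theorem \ref{ZigZagThm} and the \emph{finite case} will give Theorem \ref{ThreeThm}:
\begin{align*}
&\text{periodic:}& g(w)&=g_0(w)P(w)P(1/w),& D&=\Cx^*\setminus\set{q^k:k\in\mathbb Z};\\
&\text{finite:}& g(w)&=g_0(w),& D&=\Cx^*\setminus\set{1}.
\end{align*}
In both cases $g$ is meromorphic on $\Cx^*$, has no zeros or poles in $D$, and satisfies $g(1/w)=g(w)$ and $g(\bar w)=\overline{g(w)}$. In the periodic case we also have
\begin{equation}\label{PeriodicEqn}
g(qw)=1/g(w).
\end{equation}
Indeed, $P(w)P(qw)=(1-qw)^2$ by telescoping, so $P(1/(qw))P(1/w)=(1-1/w)^2$, while $g_0(w)g_0(qw)=(1-qw)^{-2}(1-1/w)^{-2}$.

For $K\ge1$ let $F_K=D\cap\set{t/K\le|w|\le K}$ in the periodic case and $F_K=D\cap\set{|w|\le K}$ in the finite case. In the periodic case $q|w|$ and $q/|w|$ are at most $Kt$ on $F_K$. So in both cases
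\begin{equation}\label{gEst}
g=(1+O_K(t))\,g_0\quad\text{on }F_K.
\end{equation}

Put $a=\frac12(g+g^{-1})$ and $b=\frac12(g-g^{-1})$, and let $c$ be the mean value of $a$ on the circle $|w|=t$. As $g(\bar w)=\overline{g(w)}$, the means of $a$ and $b$ on this circle are real. There $g=(1+O(t))w/t$, and $w/t$ and $t/w$ have mean zero, so $c=O(t)$. Define
\begin{equation}\label{XDef}
\Phi=4t\left(\sqrt{1-c^2}\;b,\ -i(a-c),\ 1-ca\right)\frac{dw}{w},\qquad X(w)=\re\int_{-1}^w\Phi .
\end{equation}
Up to a real factor, $\Phi$ is obtained from the usual Weierstrass form
\begin{equation*}
\Phi_0=4t\,(b,-ia,1)\,\frac{dw}{w}
\end{equation*}
by a rotation about the $x_1$-axis through an imaginary angle. The rotation tilts the ends slightly and removes the real period of $\Phi_0$.

\begin{prop}\label{ImmProp}
The map $X:D\to\Real^3$ is a well-defined conformal minimal immersion, and $X(1/w)=-X(w)$. In the periodic case, with $h=-2x_3(-t)$,
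\begin{equation}\label{GlideEqn}
X(w/q)=\left(-\overline{Z(w)},\ x_3(w)+h\right).
\end{equation}
\end{prop}
\begin{proof}
Since $a^2-b^2=1$, we have $(1-c^2)b^2-(a-c)^2+(1-ca)^2=0$. Since $c^2\ne1$, the functions $a-c$ and $1-ca$ have no common zero.

The homology of $D$ is generated by the circle $|w|=t$ and small loops about the punctures in $\Cx^*$. On the circle, $dw/w$ is imaginary. So the real periods of $\phi_1$ and $\phi_3$ vanish because the means of $b$ and $a$ are real, and that of $\phi_2$ vanishes by the choice of $c$. The map $w\mapsto1/w$ fixes $1$ and pulls $\Phi$ back to $-\Phi$, so $\Phi$ has no residue at $1$. In the periodic case $w\mapsto qw$ pulls $\Phi$ back to $(-\phi_1,\phi_2,\phi_3)$, by \eqref{PeriodicEqn}, so there is no residue at any $q^k$. Thus $X$ is a well-defined conformal minimal immersion. As $w\mapsto 1/w$ also fixes $-1$, we get $X(1/w)=-X(w)$.

In the periodic case, $w\mapsto q/w$ fixes $-t$ and pulls $\Phi$ back to $(\phi_1,-\phi_2,-\phi_3)$. Moreover $x_2(-t)=0$, because $\phi_2$ is imaginary along the negative real axis. Hence $X(q/w)=(\overline{Z(w)},-h-x_3(w))$. Combining this with $X(w/q)=-X(q/w)$ gives \eqref{GlideEqn}.
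\end{proof}

In the finite case we set $h=4t\log(1/q)$.

We now cut $D$ into \emph{sheets} $E_k$ along circles $\gamma_k=\set{|w|=t^{-2k-1}}$, and give each sheet a conformal or anticonformal coordinate $z$. In both cases
\begin{equation*}
E_0=D\cap\set{t\le|w|\le1/t},\qquad z=m(w).
\end{equation*}
In the periodic case $E_k=q^{-k}E_0$ for $k\in\mathbb Z$, with
\begin{equation*}
z=m(q^kw)\quad(k\text{ even}),\qquad z=-\overline{m(q^kw)}\quad(k\text{ odd}).
\end{equation*}
In the finite case there are just two further sheets:
\begin{equation*}
E_{-1}=\set{0<|w|\le t},\quad z=1+2q/\bar w;\qquad E_1=\set{|w|\ge1/t},\quad z=-1-2q\bar w.
\end{equation*}
Consecutive sheets $E_k$ and $E_{k+1}$ meet along $\gamma_k$. In the coordinate of either one, $\gamma_k$ is a circle of radius $O(t)$ surrounding the point $(-1)^{k+1}$. Each $z$ maps its sheet homeomorphically onto the complement in $\Cx$ of the one or two small open disks bounded by these circles.

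The next two sections prove the following.

\begin{thm}\label{MainThm}
In both cases $h=8t\log(1/t)+O(t)$, and:
\begin{enumerate}
\item\label{MT1} On each sheet $E_k$ one has $X=(z,kh)+O(h)(1+|z|)$.
\item\label{MT2} Given $R>0$, the map $X$ is injective on $\set{w\in D:|Z(w)|\le R}$ for all sufficiently small $t$.
\end{enumerate}
\end{thm}

\section{Sheet placement}

We compare $X$ with the model
\begin{equation*}
M(w)=\left(m(w)+\frac{2q}{\bar w},\ 4t\log|w|\right).
\end{equation*}

\begin{lem}\label{KeyLem}
On $F_K$ one has $dX=dM+O_K(t)\,\lambda\,|dw|$.
\end{lem}
\begin{proof}
In the notation $\Cx\times\Real$,
\begin{equation*}
\re\Phi_0=\left(2tg\frac{dw}w-\overline{\frac{2t}{g}\frac{dw}w},\ 4t\,d\log|w|\right).
\end{equation*}
By \eqref{gEst},
\begin{equation*}
2tg\frac{dw}w=(1+O_K(t))\,dm,\qquad \frac{2t}g\frac{dw}w=(1+O_K(t))(1-w)^2\,\frac{2q\,dw}{w^2}.
\end{equation*}
Both forms are $O_K(\lambda)|dw|$. Replacing $(1-w)^2$ by $1$ in the second makes an error $O_K(q/|w|)|dw|$, and $q/|w|=O_K(t\lambda)$ because $\lambda\ge2t/(|w||1-w|)$. Hence $\re\Phi_0=dM+O_K(t)\lambda|dw|$. Finally, $c=O(t)$ and $|g|+|g|^{-1}\ge2$ give
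\begin{equation*}
|\Phi-\Phi_0|=O(t)\cdot t\left(|g|+|g|^{-1}\right)\frac{|dw|}{|w|}=O_K(t)\,\lambda\,|dw|.\qedhere
\end{equation*}
\end{proof}

\begin{prop}\label{PlaceProp}
One has $h=8t\log(1/t)+O(t)$. With $\kappa=h/\log(1/q)$, on every sheet
\begin{equation}\label{PlaceEqn}
X=(z,\ \kappa\log|w|)+O(t)(1+|z|).
\end{equation}
\end{prop}
\begin{proof}
For $w\in F_1$ the path $\Gamma_w$ lies in $F_1$. Since $X(-1)=0$ and $M(-1)=O(t)$, Lemmas \ref{PathLem} and \ref{KeyLem} give
\begin{equation*}
X(w)=M(w)+O(t)\left(1+|m(w)|+q/|w|\right).
\end{equation*}
If $t\le|w|\le1$, then $m(w)=z$ and $q/|w|\le t$. If $|w|\le t$, in the finite case, then $m(w)=1+O(t)$ and $2q/\bar w=z-1$. Either way
\begin{equation}\label{PlaceEqn2}
X=(z,\ 4t\log|w|)+O(t)(1+|z|).
\end{equation}
The map $w\mapsto1/w$ reverses the signs of $X$, $z$ and $\log|w|$. So \eqref{PlaceEqn2} holds on all of $E_0$, and in the finite case on all three sheets. This settles the finite case, where $\kappa=4t$.

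In the periodic case, \eqref{PlaceEqn2} at $w=-t$ gives $h=8t\log(1/t)+O(t)$. Thus $(\kappa-4t)\log|w|=O(t)$ on $E_0$, and \eqref{PlaceEqn} holds there. Under $w\mapsto w/q$, both $X$ and $(z,\kappa\log|w|)$ transform by the isometry in \eqref{GlideEqn}, and $|z|$ is unchanged. So \eqref{PlaceEqn} holds on every sheet.
\end{proof}

\begin{proof}[Proof of Item \eqref{MT1} of Theorem \ref{MainThm}]
On a sheet bounded by two circles we have $|\kappa\log|w|-kh|\le h/2$. On $E_{-1}$ in the finite case,
\begin{equation*}
\kappa\log|w|+h=\kappa\log\frac2{|z-1|}\in\left[-\kappa|z|,\ h/2\right],
\end{equation*}
and $E_1$ is symmetric to $E_{-1}$. Since $t$ and $\kappa$ are $O(h)$, the claim follows from \eqref{PlaceEqn}.
\end{proof}

In particular, for small $t$,
\begin{equation}\label{zBound}
|z|\le2|Z|+1\quad\text{on every sheet.}
\end{equation}
So the preimage of a ball meets only finitely many sheets, each in a set where $z$ is bounded. That is, $X$ is proper.

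\section{Rescaling and embeddedness}

\begin{proof}[Proof of Item \eqref{MT2} of Theorem \ref{MainThm}]
Suppose the claim fails for some $R$. Then there are $t_n\to0$, with corresponding maps $X_n$, and points $w_n\ne w_n'$ such that $X_n(w_n)=X_n(w_n')$ and $|Z_n(w_n)|\le R$. The symmetries in Proposition \ref{ImmProp} act on $\Real^3$ by isometries that preserve $|Z|$, and they move any point of $D$ into $F_1$. So we may assume $w_n\in F_1$. Put $r_n=|w_n|$.

By \eqref{zBound}, both points have $|z|\le2R+1$. Therefore they stay a definite distance from the pole $w=1$ of $m$. Comparing their heights in \eqref{PlaceEqn}, and using $\kappa\ge3t$, we also find $\log|w_n'/w_n|=O_R(1)$.

Let $q_n=t_n^2$ and $\ell_n=r_n+q_n/r_n$. After passing to a subsequence,
\begin{equation*}
r_n\to\rho,\qquad \frac{r_n}{\ell_n}\to\alpha,\qquad\frac{q_n}{r_n\ell_n}\to\beta,\qquad
\zeta_n:=\frac{w_n}{r_n}\to\zeta_*,\qquad\zeta_n':=\frac{w_n'}{r_n}\to\zeta_*' .
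\end{equation*}
By the previous paragraph, $\zeta_*$ and $\zeta_*'$ lie in the connected open set
\begin{equation*}
V=\set{\zeta\in\Cx^*:\rho\zeta\ne1}.
\end{equation*}
Note that $\alpha+\beta=1$, that $t_n/\ell_n\to\sqrt{\alpha\beta}$, and that $\beta=0$ if $\rho>0$.

Consider the rescaled maps
\begin{equation*}
Y_n(\zeta)=\frac{X_n(r_n\zeta)-X_n(-r_n)}{2\ell_n}.
\end{equation*}
If $\zeta$ ranges over a compact subset of $V$ and $n$ is large, then $r_n\zeta\in F_K$ for a fixed $K$, and
\begin{equation*}
\frac{r_n}{\ell_n}\lambda(r_n\zeta)\le\frac1{|1-r_n\zeta|^2}+\frac1{|\zeta|^2}
\end{equation*}
is bounded. So the error in Lemma \ref{KeyLem} contributes only $O(t_n)$ to $dY_n$, with a constant depending on the compact set. Since $m(w)=1+2w/(1-w)$, it follows that $Y_n$ converges in $C^1_{loc}(V)$ to a translate of
\begin{equation*}
N(\zeta)=\left(\frac{\alpha\zeta}{1-\rho\zeta}+\frac\beta{\bar\zeta},\ 2\sqrt{\alpha\beta}\,\log|\zeta|\right).
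\end{equation*}
If $\alpha\beta=0$, then $N$ is a M\"obius map, or the conjugate of one, into a plane. If $\alpha\beta>0$, then $\rho=0$ and
\begin{equation*}
N(se^{i\theta})=\left((\alpha s+\beta/s)e^{i\theta},\ 2\sqrt{\alpha\beta}\log s\right)
\end{equation*}
parametrizes a catenoid. In either case $N$ is an injective immersion of $V$.

From $Y_n(\zeta_n)=Y_n(\zeta_n')$ we get $N(\zeta_*)=N(\zeta_*')$, so $\zeta_*=\zeta_*'$. Now divide $Y_n(\zeta_n')-Y_n(\zeta_n)=0$ by $|\zeta_n'-\zeta_n|$ and pass to a subsequential limit. By the $C^1$ convergence, this gives a unit vector in the kernel of $dN$ at $\zeta_*$, a contradiction.
\end{proof}

\begin{rem}\label{NeckRem}
For $r_n=t_n$ the same computation gives $\alpha=\beta=\frac12$. The convergence to the catenoid is smooth, because the $Y_n$ are harmonic. By symmetry, the second fundamental form therefore has size comparable to $1/t$ along every curve $X(\gamma_k)$ where two sheets meet. These curves lie within $O(h)$ of the points $((-1)^{k+1},kh)$. So the curvature of the sequences below does blow up at every point of $\mathcal S$.
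\end{rem}

\section{Constructions}

We first draw two consequences from Item \eqref{MT1} of Theorem \ref{MainThm}. Both hold in either case. Let
\begin{equation*}
\Omega(R,\epsilon)=\set{\xi\in\Cx:|\xi|\le R,\ |\xi-1|\ge\epsilon,\ |\xi+1|\ge\epsilon}.
\end{equation*}

\begin{lem}\label{GraphLem}
Fix $\Omega=\Omega(R,\epsilon)$ and an integer $l\geq 1$. For small $t$ and every sheet $E_k$, the part of $X(E_k)$ lying over $\Omega$ is the graph of a function $kh+u_k$ on $\Omega$, with $\|u_k\|_{C^l(\Omega)}=O_{R,\epsilon,l}(h)$.
\end{lem}
\begin{proof}
As a function of $z$, the difference $X-(z,kh)$ is harmonic and is $O(h)(1+|z|)$. By interior estimates, its derivatives up to order $l$ are $O_{R,\epsilon,l}(h)$ on the closed $\epsilon/2$-neighborhood of $\Omega$.

Let $\xi\in\Omega$. By \eqref{zBound}, any solution of $Z(z)=\xi$ on the sheet has $|z|\le 2R+1$, and so $|z-\xi|=O_R(h)$. It therefore lies in the closed disk of radius $\epsilon/2$ about $\xi$. For small $t$, the map $z\mapsto z-Z(z)+\xi$ is a contraction of this disk into itself. So there is exactly one solution. The inverse function theorem gives the bound on $u_k$.
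\end{proof}

\begin{lem}\label{ConnLem}
For small $t$ and all $R\ge1$, the set $X^{-1}(B_R)$ lies in the component of $X^{-1}(B_{2R})$ that contains $-1$.
\end{lem}
\begin{proof}
Let $G$ be the union of the sets $E_k\cap\set{|z|\le1.1R}$ over all sheets with $|k|h\le1.1R$. Each of these sets is a disk with one or two small holes, and consecutive ones share a circle $\gamma_k$. So $G$ is connected, and it contains $-1$.

By \eqref{zBound}, we have $|z|\le3R$ on both $G$ and $X^{-1}(B_R)$. On these sets, therefore, $X=(z,kh)+O(hR)$. As $1<1.1$ and $1.1\sqrt2<2$, it follows that $X^{-1}(B_R)\subset G\subset X^{-1}(B_{2R})$ once $h$ is below an absolute constant.
\end{proof}

For each $n\ge2$ let $\Omega_n=\Omega(n+1,1/n)$. Choose $t_n$, with corresponding $X_n$ and $h_n$, so small that:
\begin{itemize}
\item $h_n\le n^{-2}$, and Lemma \ref{ConnLem} applies;
\item $X_n$ is injective on $\set{|Z_n|\le n+1}$;
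\item Lemma \ref{GraphLem} applies on $\Omega_n$, with $\|u_k\|_{C^n(\Omega_n)}\le1/n$ for every $k$.
\end{itemize}
By Sard's theorem there is a regular value $R_n\in(n,n+1)$ of $|X_n|$. Let $D_n$ be the component of $X_n^{-1}(B_{R_n})$ that contains $-1$, and set
\begin{equation*}
\Sigma_n=X_n(D_n).
\end{equation*}
As $X_n$ is proper, $\overline{D_n}$ is a compact domain in $\Cx$ with smooth boundary, and $X_n$ is an injective immersion on it. So $\Sigma_n$ is an embedded minimal planar domain with $\partial\Sigma_n\subset\partial B_{R_n}$. By Lemma \ref{ConnLem}, it contains every point of the image of $X_n$ in $B_{R_n/2}$. The graphs over $\Omega_n$ are pairwise disjoint, by the injectivity of $X_n$.

\begin{proof}[Proof of Theorem \ref{ZigZagThm}]
Take the periodic case. For $n>1/\epsilon$, the set $\Sigma_n\setminus T_\epsilon(\mathcal S)$ lies over $\Omega_n$. It is therefore a union of pieces of the disjoint graphs of the functions $kh_n+u_k$, $k\in\mathbb Z$. This is Item \eqref{ZZ2}.

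On any compact subset of $\Real^3\setminus\mathcal S$, for large $n$ the surface $\Sigma_n$ coincides with the union of all these graphs. The $u_k$ tend to zero smoothly, uniformly in $k$, and the spacing $h_n$ tends to zero. So every horizontal plane is a smooth limit of the graphs, and there are no other limits. This is Item \eqref{ZZ1}.

Now let $p_n^\pm$ be as in Item \eqref{ZZ3}. If $2R\ge R_n$, then $\Sigma_n\cap B_{2R}=\Sigma_n$ is connected. If $2R<R_n$, then the component in Lemma \ref{ConnLem} lies in $D_n$, and its image contains both points. This proves the first assertion.

For the second, let the preimages of $p_n^\pm$ in $D_n$ lie in the sheets $E_{k^\pm}$, labeled so that $k^-\le k^+$. By Item \eqref{MT1} of Theorem \ref{MainThm} and \eqref{zBound},
\begin{equation*}
\delta\le(k^+-k^-)h_n+O(Rh_n).
\end{equation*}
A path in $\Sigma_n$ from $p_n^-$ to $p_n^+$ lifts to $D_n$, where it must meet the circles $\gamma_{k^-},\dots,\gamma_{k^+-1}$ in turn. On $\gamma_k$ we have $Z_n=(-1)^{k+1}+O(h_n)$. So for large $n$ the path has length at least $1$ between its first meetings with consecutive circles. Hence
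\begin{equation*}
\dist^{\Sigma_n}(p_n^-,p_n^+)\ge k^+-k^--1\ge\frac\delta{h_n}-O(R)\to\infty.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThreeThm}]
Take the finite case. By Item \eqref{MT1} of Theorem \ref{MainThm} and \eqref{zBound}, we have $|x_3|=O(nh_n)=O(1/n)$ on $\Sigma_n$. So, given $\epsilon>0$, for large $n$ the set $\Sigma_n\setminus T_\epsilon(\mathcal S)$ lies over $\Omega_n$. It is then the union of its intersections with the three disjoint graphs of $kh_n+u_k$, $k=-1,0,1$. The part of each graph in $B_{R_n/2}$ belongs to $\Sigma_n$, and each of the three functions tends to zero in $C^\infty_{loc}(\Cx\setminus\set{\pm1})$. This proves both items.
\end{proof}

\end{document}
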